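\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eb}{\mathbf e}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\RF}{RF}
\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\Fr}{F}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Almost symmetric semigroups of nearly linear type]{Almost symmetric numerical semigroups whose type is nearly linear in the multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

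\begin{abstract}
We study how the type and the Betti numbers of an almost symmetric numerical semigroup with $e$ generators can grow with the multiplicity $m$. For $e=4k\ge 8$ we construct almost symmetric semigroups whose type has order $m^{(e-4)/(e+4)}$, and symmetric semigroups all of whose intermediate Betti numbers have at least this order. We also show that the Betti numbers of any almost symmetric semigroup are $O(m^{(e-3)/(e-1)})$. Hence the largest type of an almost symmetric semigroup, and the largest number of relations of a symmetric one, grow like $m^{1-\Theta(1/e)}$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $H=\langle n_1,\ldots,n_e\rangle$ be a numerical semigroup with minimal generators $n_1<\cdots<n_e$, and let $m=n_1$ be its multiplicity. Over a field $K$, the semigroup ring $K[H]$ has a presentation $S/I_H$ with $S=K[x_1,\ldots,x_e]$. We write $\beta_i(H)$ for its Betti numbers over $S$. Thus $\beta_1(H)$ is the number of relations of $H$, and $\beta_{e-1}(H)$ is the type $t(H)$. For trivial reasons $\beta_i(H)\le\binom{e-1}{i}m$. The bounds of Elias, Robbiano and Valla \cite{ERV} and of Valla \cite{V} for Cohen--Macaulay rings improve this to $O(m^{1-1/(e-1)})$ when $e$ is fixed.

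\medskip
For small $e$, symmetry makes the dependence on $m$ disappear. A symmetric semigroup with $4$ generators has at most $5$ relations, by Bresinsky \cite{B}. An almost symmetric semigroup with $4$ generators has type at most $3$, by Moscariello \cite{Mo}, and at most $7$ relations, by Eto \cite{E} and by Herzog and Watanabe \cite{HW}. Whether such bounds exist for every $e$ was asked by Bresinsky for the relations of symmetric semigroups, by Moscariello for the type of almost symmetric semigroups, and by Stamate for all Betti numbers; see the survey \cite{MS}. Moscariello \cite{Mo2} bounded the type for $e=5$ and found an example of type $14$ with $e=6$. His question is recorded in \cite{BCD}, with a positive answer for $e\le 5$ only. Recently Goel bounded the number of relations of symmetric semigroups for $e=5$ and showed that it is unbounded for each $e\ge 8$. We know Goel's work only through the account in \cite{Ch}, so we cannot say how close its examples are to ours.

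The purpose of this paper is to measure how much restriction symmetry imposes in general. It turns out to impose very little.

\begin{TheoremA}
Let $k\ge 2$ and $e=4k$. There is a constant $c>0$ such that for every sufficiently large $m$ the following exist, with embedding dimension $e$ and multiplicity at most $m$:
\begin{enumerate}
\item[{\em (i)}] an almost symmetric numerical semigroup $H$ with $t(H)\ge c\,m^{(e-4)/(e+4)}$;
\item[{\em (ii)}] a symmetric numerical semigroup $H$ with $\beta_i(H)\ge c\,m^{(e-4)/(e+4)}$ for all $i=1,\ldots,e-2$, over every field.
\end{enumerate}
\end{TheoremA}

In particular Moscariello's question has a negative answer. More strongly, for every $\delta>0$ there is a fixed embedding dimension, about $8/\delta$, in which almost symmetric semigroups reach type $m^{1-\delta}$. Recall that no numerical semigroup has type larger than $m-1$. The dependence on $e$ in Theorem A is the right one up to a constant factor.

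\begin{TheoremB}
For each $e\ge 3$ there is a constant $C$ such that every almost symmetric numerical semigroup $H$ of embedding dimension $e$ and multiplicity $m$ satisfies
\[
\sum_i\beta_i(H)\le C\,m^{(e-3)/(e-1)}.
\]
\end{TheoremB}

In Sections~\ref{sec:2} and \ref{sec:3} we construct the examples. We start from a symmetric semigroup $H_0$ whose $2k$ generators come in pairs with the same sum. Its small elements behave like the lattice points of the cone over a cross-polytope. We then let $H$ be generated by the numbers $pa$ and $pa+d$, where $a$ runs through the generators of $H_0$. Each residue class of $H$ modulo $p$ is a copy of $H_0$ in which some small elements have been removed and some large gaps have been filled. The cross-polytope is centrally symmetric, and this allows us to choose $d$ so that the filled gaps are the mirror images of the removed elements. Then $H$ is symmetric. A slight change of $d$ destroys the matching along half of the boundary of one cross-polytope, and these boundary points become pseudo-Frobenius numbers.

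Several ingredients have precedents. Symmetric semigroups are built one residue class at a time in \cite{RG} and \cite{Sw}, where the number of generators is not controlled. Our ring $K[H]$ is a quotient of a Rees algebra, as are the Gorenstein rings of \cite{BDS}. The generators of Moscariello's example of type $14$ also form pairs with a common difference.

\medskip
In Section~\ref{sec:4} we compute some graded Betti numbers of the symmetric examples. In the last section we choose the parameters and prove Theorems A and B. We do not determine the exact growth exponent for a given $e$, and we do not address boundedness for $e=6,7$.

\section{Basic concepts}
\label{sec:1}

Here we collect the standard facts that we need. Throughout, $\NN=\{0,1,2,\ldots\}$, and $H=\langle n_1,\ldots,n_e\rangle\ne\NN$ is a numerical semigroup given by its minimal generators.

\medskip
\noindent
{\em Pseudo-Frobenius numbers and Ap\'ery sets.} The largest integer outside $H$ is the Frobenius number $\Fr(H)$. An integer $f\notin H$ is a pseudo-Frobenius number if $f+n_i\in H$ for all $i$. These numbers are positive. They form a set $\PF(H)$ of cardinality $t(H)$, and we put $\PF'(H)=\PF(H)\setminus\{\Fr(H)\}$. For $0\ne a\in H$, the Ap\'ery set $\Ap(a,H)=\{h\in H: h-a\notin H\}$ consists of the least element of $H$ in each residue class modulo $a$.

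Following \cite{Mo}, an {\em $\RF$-matrix} of $f\in\PF(H)$ is an integer matrix $(a_{ij})$ of size $e\times e$ such that $a_{ii}=-1$, $a_{ij}\ge 0$ for $i\ne j$, and $\sum_j a_{ij}n_j=f$ for all $i$.

\medskip
\noindent
{\em Symmetric and almost symmetric semigroups.} Put
\[
L(H)=\{n\in\ZZ:\ n\notin H \text{ and } \Fr(H)-n\notin H\}.
\]
One always has $\PF'(H)\subset L(H)$. The semigroup $H$ is {\em symmetric} if $L(H)=\emptyset$, and {\em almost symmetric} if $L(H)=\PF'(H)$; see \cite{BF}. So symmetric semigroups count as almost symmetric. For $0\neq a\in H$, the semigroup $H$ is symmetric with Frobenius number $F$ if and only if $w\mapsto F+a-w$ permutes $\Ap(a,H)$.

\begin{Lemma}\label{criterion}
If no two elements of $L(H)$ differ by a minimal generator of $H$, then $H$ is almost symmetric, and $t(H)=|L(H)|+1$.
\end{Lemma}

\begin{proof}
Let $f\in L(H)$. Then $\Fr(H)-(f+n_i)\notin H$, so $f+n_i$ lies in $H$ or in $L(H)$. The second case is excluded, and hence $f\in\PF'(H)$.
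\end{proof}

\noindent
{\em Betti numbers.} We grade $S$ by $\deg x_i=n_i$. For $n\in H$ let $\Delta_n$ be the simplicial complex whose faces are the sets $\sigma$ of minimal generators with $n-\sum_{g\in\sigma}g\in H$. Equivalently, $\sigma$ is a face if some factorization of $n$ uses every element of $\sigma$. By \cite[Proposition 1.1]{BH},
\begin{equation}\label{betti}
\Tor_i^S(K[H],K)_n\cong\widetilde H_{i-1}(\Delta_n;K).
\end{equation}
If $H$ is symmetric, then $K[H]$ is Gorenstein \cite{Ku}, and therefore $\beta_i(H)=\beta_{e-1-i}(H)$.

\section{A symmetric semigroup with $2k$ generators and its short factorizations}
\label{sec:2}

Until the end of Section~\ref{sec:4} we fix integers $k\ge 2$ and $p\ge 3$, and pairwise coprime odd integers
\[
q_1,\ldots,q_k\ \ge\ 6p+3.
\]
We put $Q=q_1\cdots q_k$ and $Q_i=Q/q_i$, and define
\[
a_i^{\pm}=\frac{Q\pm Q_i}{2},\qquad H_0=\langle a_1^+,a_1^-,\ldots,a_k^+,a_k^-\rangle .
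\]
These $2k$ integers are distinct and lie strictly between $Q/3$ and $2Q/3$. So they generate $H_0$ minimally.

\begin{Lemma}\label{base}
$H_0$ is a symmetric numerical semigroup, and its Frobenius number $F_0$ satisfies $F_0>3pQ$.
\end{Lemma}

\begin{proof}
Write $q_i=2b_i+1$ and $G_i=\langle b_i,b_i+1\rangle$. Then $a_i^-=Q_ib_i$ and $a_i^+=Q_i(b_i+1)$, so that $H_0=\sum_iQ_iG_i$. Hence $H_0$ consists of the numbers $rQ+\sum_iQ_iw_i$ with $r\in\NN$ and $w_i\in\Ap(q_i,G_i)$. By the Chinese remainder theorem, the $Q$ sums $\sum_iQ_iw_i$ are pairwise incongruent modulo $Q$. Thus $H_0$ is a numerical semigroup, and these sums form $\Ap(Q,H_0)$.

The semigroup $G_i$ is symmetric with Frobenius number $b_i(b_i+1)-q_i$. So $w\mapsto b_i(b_i+1)-w$ permutes $\Ap(q_i,G_i)$. It follows that $H_0$ is symmetric, with
\[
F_0=\sum_{i=1}^kQ_ib_i(b_i+1)-Q.
\]
Finally $b_i(b_i+1)/q_i>b_i/2\ge(3p+1)/2$ and $k\ge 2$, which gives $F_0>3pQ$.
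\end{proof}

Let $M=H_0\setminus\{0\}$. For $j\in\NN$ we write $jM$ for the set of sums of at least $j$ generators of $H_0$, so that $0M=H_0$. Since all generators are smaller than $Q$,
\begin{equation}\label{large}
h\in H_0 \text{ and } h\ge jQ\quad\Longrightarrow\quad h\in jM.
\end{equation}

To keep track of the lengths of factorizations we lift $H_0$ to a cone. For $v\in\ZZ^k$ put $|v|=\sum_i|v_i|$, and let
\[
\Lambda=\{(s,v)\in\ZZ\times\ZZ^k:\ s\equiv|v|\bmod 2\},\qquad T=\{(s,v)\in\Lambda:\ |v|\le s\}.
\]
We call $s$ the {\em level} of $(s,v)$. The elements of $T$ of level $s$ are exactly the sums of $s$ vectors of the form $(1,\pm\eb_i)$, where $\eb_1,\ldots,\eb_k$ are the unit vectors. As $Q$ and the $Q_i$ are odd, there is a group homomorphism
\[
\pi\colon\Lambda\to\ZZ,\qquad \pi(s,v)=\frac12\Big(sQ+\sum_{i=1}^kv_iQ_i\Big).
\]
It sends $(1,\pm\eb_i)$ to $a_i^{\pm}$. Therefore $jM$ is the image of the set of elements of $T$ of level at least $j$.

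We say that $(s,v)\in\Lambda$ is {\em short} if $s+|v|\le 6p$.

\begin{Lemma}\label{short}
Let $u=(s,v)\in\Lambda$ be short. If $u'\in T$ and $\pi(u')=\pi(u)$, then $u'=u$. In particular, $\pi(u)\in jM$ if and only if $u\in T$ and $s\ge j$.
\end{Lemma}

\begin{proof}
Let $u'=(s',v')$. Then $(s'-s)Q+\sum_i(v_i'-v_i)Q_i=0$. Reducing modulo $q_i$ we get $v_i'-v_i=q_iy_i$ with $y_i\in\ZZ$, and then $s'=s-\sum_iy_i$. Hence
\[
(6p+3)|y|-|v|\le|v'|\le s'\le s+|y|.
\]
So $(6p+2)|y|\le s+|v|\le 6p$, which forces $y=0$.
\end{proof}

For $0\le j\le p$ we put $B_j=H_0\setminus jM$. By Lemma~\ref{short},
\begin{equation}\label{Bj}
B_j=\pi\big(\{(s,v)\in T:\ s<j\}\big).
\end{equation}

\section{Symmetric and almost symmetric semigroups generated by $4k$ elements}
\label{sec:3}

Let $\epsilon\in\{0,4\}$, and put
\[
z=(2p-2,\ \epsilon\,\eb_1),\qquad \omega=\pi(z)=(p-1)Q+\epsilon Q_1/2,\qquad d=F_0-\omega.
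\]
The vector $z$ is short and $\omega<pQ$. So Lemma~\ref{base} gives
\begin{equation}\label{dlarge}
d>2pQ\qquad\text{and}\qquad 2d>F_0.
\end{equation}
We assume from now on that $\gcd(p,d)=1$. In Section~\ref{sec:5} we will see that this is easy to arrange.

\begin{Definition}\label{def}
Let $H$ be the submonoid of $\NN$ generated by the $2k$ {\em lower generators} $pa_i^{\pm}$ and the $2k$ {\em upper generators} $pa_i^{\pm}+d$.
\end{Definition}

Every integer can be written uniquely as $ph+jd$ with $h\in\ZZ$ and $0\le j<p$. We call $j$ its {\em class}. A sum of generators of $H$, exactly $r$ of which are upper, has the form $pc+rd$ with $c\in rM$, and every such number occurs. Thus
\begin{equation}\label{H}
H=\{pc+rd:\ r\in\NN,\ c\in rM\}.
\end{equation}

The $4k$ generators are minimal. Indeed, let $a$ be a generator of $H_0$, let $j\in\{0,1\}$, and suppose that $pa+jd=pc+rd$ with $c\in rM$. Then $r\equiv j\bmod p$, and $r>j$ would give $c\le a-d<0$. So $r=j$ and $c=a$, and the sum has only one term.

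For $0\le j<p$ we put
\[
A_j=\{h\in H_0:\ \omega-h\in(j+p)M\}.
\]
The next lemma says that the part of $H$ of class $j$ is obtained from $H_0$ by removing $B_j$ and filling the gaps $F_0-A_j$.

\begin{Lemma}\label{member}
Let $h\in\ZZ$ and $0\le j<p$. Then $ph+jd\in H$ if and only if
\[
h\in H_0\setminus B_j\qquad\text{or}\qquad F_0-h\in A_j.
\]
\end{Lemma}

\begin{proof}
By \eqref{H}, we have $ph+jd\in H$ if and only if $h-id\in(j+ip)M$ for some $i\in\NN$. The first condition of the lemma is the case $i=0$. The second implies the case $i=1$, because $\omega-(F_0-h)=h-d$.

Conversely, suppose that $h-id\in(j+ip)M$ with $i\ge 1$. Then $h\ge id$. If $h\in H_0$, then $h\in jM$ by \eqref{large} and \eqref{dlarge}. If $h\notin H_0$, then $h\le F_0<2d$, and so $i=1$. Moreover $F_0-h\in H_0$, since $H_0$ is symmetric. Hence $F_0-h\in A_j$.
\end{proof}

We now compare the filled gaps with the removed elements. Put $D=\emptyset$ if $\epsilon=0$, and
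\[
D=\pi\big(\{(p-2,v):\ |v|=p-2,\ v_1\le 0\}\big)\qquad\text{if }\epsilon=4.
\]
By \eqref{Bj}, $D\subset B_{p-1}$.

\begin{Lemma}\label{match}
We have $A_j=B_{p-1-j}$ for $1\le j<p$, and $A_0=B_{p-1}\setminus D$.
\end{Lemma}

\begin{proof}
An integer belongs to $A_j$ if and only if it equals $\pi(u)$ for some $u,u'\in T$ such that $\pi(u+u')=\omega$ and $u'$ has level at least $j+p$. By Lemma~\ref{short} the equation $\pi(u+u')=\omega$ means that $u+u'=z$. Hence $A_j$ is the image of the set of all $(s,v)\in T$ with
\[
s\le p-2-j\qquad\text{and}\qquad|\epsilon\,\eb_1-v|\le 2p-2-s.
\]
By \eqref{Bj}, the first inequality alone describes $B_{p-1-j}$, and $\pi$ is injective on the elements of $T$ which satisfy it. It remains to see when the second inequality fails.

We have $|\epsilon\,\eb_1-v|\le\epsilon+s$. This is at most $2p-2-s$, unless $\epsilon=4$ and $s=p-2$, which requires $j=0$. In that case the second inequality reads $|4\eb_1-v|\le p$. The left hand side is at most $p+2$ and has the parity of $p$. So the inequality fails exactly when $|4\eb_1-v|=p+2$, that is, when $|v|=p-2$ and $v_1\le 0$.
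\end{proof}

\begin{Theorem}\label{main}
$H$ is a numerical semigroup of embedding dimension $4k$ and multiplicity less than $pQ$, with Frobenius number
\[
F=pF_0+(p-1)d.
\]
\begin{enumerate}
\item[{\em (i)}] If $\epsilon=0$, then $H$ is symmetric.
\item[{\em (ii)}] If $\epsilon=4$, then $H$ is almost symmetric, with
\[
\PF'(H)=\{ph+(p-1)d:\ h\in D\}\cup\{p(F_0-h):\ h\in D\}.
\]
Its type is $\ 1+2\,\big|\{v\in\ZZ^{k-1}:\ |v|\le p-2\}\big|$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $n=ph+jd$ with $0\le j<p$. Then
\[
F-n=p(F_0-h)+(p-1-j)d.
\]
Exactly one of $h$ and $F_0-h$ lies in $H_0$. Exchanging $n$ and $F-n$ if necessary, we may assume that $h\in H_0$. Then Lemma~\ref{member} gives
\[
n\in H\iff h\notin B_j,\qquad\qquad F-n\in H\iff h\in A_{p-1-j}.
\]
By Lemma~\ref{match}, exactly one of $n$ and $F-n$ lies in $H$, unless $j=p-1$ and $h\in D$. In the exceptional case neither of them does, and both are positive. Applying this to the pairs $\{n,F-n\}$ with $n\le 0$, we see that $F\notin H$ and that all larger integers lie in $H$. So $H$ is a numerical semigroup with Frobenius number $F$, and
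\[
L(H)=\{ph+(p-1)d:\ h\in D\}\cup\{p(F_0-h):\ h\in D\}.
\]
We have already seen that the $4k$ generators are minimal, and the lower ones are less than $pQ$. This proves the first assertion and (i).

For (ii) we use Lemma~\ref{criterion}. Suppose that $f,f'\in L(H)$ and that $f'-f$ equals $pa$ or $pa+d$, where $a$ is a generator of $H_0$. Each of $f,f'$ has class $0$ or $p-1$, and there are three cases.

If the classes agree, then $f'-f=p(h-h')$ with $h,h'\in D$. So $h=h'+a\in(p-1)M$, contradicting $D\subset B_{p-1}$.

If $f$ has class $0$ and $f'$ has class $p-1$, then $f'-f$ has class $p-1\ge 2$. But the generators have class $0$ or $1$.

If $f=ph+(p-1)d$ and $f'=p(F_0-h')$, then $f'-f=p(\omega-h-h')+d$, and so $\omega=h+h'+a$. Thus $\pi(z)$ is the image of an element of $T$ of level $2p-3$. Since $z$ is short of level $2p-2$, this contradicts Lemma~\ref{short}.

Hence $H$ is almost symmetric of type $2|D|+1$. The vectors $v$ in the definition of $D$ have distinct images, by Lemma~\ref{short}. They correspond bijectively to the vectors $(v_2,\ldots,v_k)$ of norm at most $p-2$.
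\end{proof}

\begin{Example}\label{example}
Let $k=2$, $p=5$, $q_1=33$ and $q_2=35$. Then $H_0=\langle 560,561,594,595\rangle$ and $F_0=18463$. For $\epsilon=0$ we get $d=13843$ and the symmetric semigroup
\[
\langle 2800,2805,2970,2975,16643,16648,16813,16818\rangle.
\]
For $\epsilon=4$ we get $d=13773$ and
\[
H=\langle 2800,2805,2970,2975,16573,16578,16743,16748\rangle,
\]
which is almost symmetric of type $15$ with $\Fr(H)=147407$. The set $\PF'(H)$ consists of
\[
63492,\ 63497,\ 63502,\ 63507,\ 63662,\ 63832,\ 64002
\]
and their differences from $\Fr(H)$. For $0\le r\le 3$, an $\RF$-matrix of $63492+5r$ is
\[
\begin{pmatrix}
-1&0&0&0&4-r&r&0&0\\
0&-1&0&0&3-r&r+1&0&0\\
0&0&-1&0&3-r&r&1&0\\
0&0&0&-1&3-r&r&0&1\\
1&0&17-r&9+r&-1&0&0&0\\
0&1&17-r&9+r&0&-1&0&0\\
0&0&18-r&9+r&0&0&-1&0\\
0&0&17-r&10+r&0&0&0&-1
\end{pmatrix}.
\]
\end{Example}

Moscariello \cite{Mo2} noticed a similar arithmetic progression of $\RF$-matrices in his example of type $14$. Such progressions cannot be avoided when the type is large.

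\begin{Proposition}\label{progression}
Let $G=\langle n_1,\ldots,n_e\rangle$ be any almost symmetric numerical semigroup, and let $N\ge 1$. If $t(G)>N^{2e(e-1)}+1$, then $\PF'(G)$ contains a non-constant arithmetic progression with $N+1$ terms.
\end{Proposition}

\begin{proof}
For each $f\in\PF'(G)$ choose an $\RF$-matrix of $f$ and one of $\Fr(G)-f$. There are $f<f'$ whose pairs of matrices are congruent modulo $N$. For $0\le r\le N$, form the convex combination of the two pairs with weights $1-r/N$ and $r/N$. The resulting matrices are integral, with $-1$ on the diagonal and non-negative entries elsewhere. So $g=f+r(f'-f)/N$ is an integer, and $g+n_i$ and $\Fr(G)-g+n_i$ lie in $G$ for all $i$. Note that $0<g<\Fr(G)$. If $g\in G$, then $g-n_i\in G$ for some $i$, and adding $\Fr(G)-g+n_i$ gives $\Fr(G)\in G$. This is impossible, so $g\in\PF'(G)$.
\end{proof}

\section{On the Betti numbers of the symmetric examples}
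\label{sec:4}

In this section $\epsilon=0$, so that $H$ is symmetric. The boundary of the cross-polytope no longer contributes to the type, but it contributes to every other step of the free resolution.

\begin{Proposition}\label{graded}
Assume that $p\ge 2k$. Let $0\le i,j\le k-1$ and $s=p+i+j$. Let $v\in\ZZ^k$ satisfy $|v|=s$ and $v_l\ge 2$ for all $l$. Put $h=\pi(s,v)$ and $n=ph+(p+j)d$. Then
\[
\dim_K\Tor^S_{i+j+1}(K[H],K)_n=\binom{k-1}{i}\binom{k-1}{j}.
\]
\end{Proposition}

\begin{proof}
Put $u=(s,v)$. Since $p\le s<2p$, the vector $u$ is short, and
\begin{equation}\label{hsize}
kQ\le sQ/2\le h<2pQ<d.
\end{equation}
Call a generator of $H$ {\em positive} if it comes from some $a_l^+$, and {\em negative} if it comes from some $a_l^-$.

Consider a factorization of $n$ with $r$ upper generators, and write it as $n=pc+rd$ as in \eqref{H}. Then $r\equiv j\bmod p$, and $r\ge 2p+j$ would give $c\le h-d<0$. So either $r=p+j$ and $c=h$, or $r=j$ and $c=h+d$. Accordingly $\Delta_n=\Delta'\cup\Delta''$, where $\Delta'$ is generated by the supports of the factorizations of the first kind, and $\Delta''$ by those of the second kind.

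By Lemma~\ref{short}, every factorization of $h$ in $H_0$ lifts to a decomposition of $u$. Since $|v|=s$, there is only one, and it uses $v_l$ copies of $a_l^+$ for each $l$. A factorization of the first kind is obtained by declaring any $i$ of these $s$ terms to be lower and the other $p+j$ to be upper. As $v_l\ge 2$ and $p+j\ge k$, we find that
\[
\Delta'=\{\sigma:\ \text{all elements of $\sigma$ are positive, and at most $i$ are lower}\}.
\]

Next let $\sigma$ be a set of generators of $H$. Suppose that $\alpha$ of them are positive, $\gamma$ are negative and $\rho$ are upper. Let $w\in T$ be the sum of the corresponding $\alpha+\gamma$ vectors $(1,\pm\eb_l)$. Then $\sigma\in\Delta''$ if and only if
\[
\rho\le j\qquad\text{and}\qquad h+d-\pi(w)\in(j-\rho)M.
\]
We have $\pi(w)<4kQ\le 2pQ<d$, so $h+d-\pi(w)>kQ$ by \eqref{hsize}. By \eqref{large}, for $\rho\le j$ the second condition just says that $h+d-\pi(w)\in H_0$. Since $H_0$ is symmetric, this is equivalent to $\pi(z-u+w)\notin H_0$.

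The vector $z-u+w$ has level $2p-2-s+\alpha+\gamma$. Its last $k$ coordinates are non-positive, because $v_l\ge 2$ and at most two elements of $\sigma$ come from $a_l^+$. So their absolute values add up to $s-\alpha+\gamma$. The sum of these two numbers is $2p-2+2\gamma<4p$, and hence $z-u+w$ is short. By Lemma~\ref{short}, its image lies outside $H_0$ if and only if
\[
s-\alpha+\gamma>2p-2-s+\alpha+\gamma,
\]
that is, $\alpha\le i+j$. Therefore
\[
\Delta''=\{\sigma:\ \text{at most $j$ elements of $\sigma$ are upper, and at most $i+j$ are positive}\}.
\]

Both complexes are cones. Any upper positive generator is an apex of $\Delta'$, and any lower negative generator is an apex of $\Delta''$. The faces of $\Delta'\cap\Delta''$ are the unions of at most $i$ lower positive and at most $j$ upper positive generators. So $\Delta'\cap\Delta''$ is the join $\Sigma_i*\Sigma_j$, where $\Sigma_i$ is the complex of all subsets of size at most $i$ of a set with $k$ elements.

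The reduced homology of $\Sigma_i$ is concentrated in degree $i-1$, where it has dimension $\binom{k-1}{i}$. This includes the case $\Sigma_0=\{\emptyset\}$. The Mayer--Vietoris sequence for augmented chain complexes now gives
\[
\widetilde H_{i+j}(\Delta_n;K)\cong\widetilde H_{i+j-1}(\Sigma_i*\Sigma_j;K)\cong\widetilde H_{i-1}(\Sigma_i;K)\otimes_K\widetilde H_{j-1}(\Sigma_j;K),
\]
and the result follows from \eqref{betti}.
\end{proof}

\begin{Theorem}\label{allbetti}
If $\epsilon=0$ and $p\ge 2k$, then over every field
\[
\beta_\nu(H)\ge\binom{p-k-1}{k-1}\qquad\text{for }\nu=1,\ldots,4k-2.
\]
\end{Theorem}

\begin{proof}
Since $\beta_\nu(H)=\beta_{4k-1-\nu}(H)$, we may assume that $\nu\le 2k-1$. Write $\nu=i+j+1$ with $0\le i,j\le k-1$. In Proposition~\ref{graded} there are $\binom{s-k-1}{k-1}\ge\binom{p-k-1}{k-1}$ choices for $v$. By Lemma~\ref{short} they give distinct degrees $n$.
\end{proof}

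\section{How large can the type be for a given multiplicity?}
\label{sec:5}

\subsection{The lower bound}
It remains to choose the $q_i$ of the same order as $p$, in such a way that $\gcd(p,d)=1$.

\begin{proof}[Proof of Theorem A]
Let $m$ be large and put $N=\lfloor m^{1/(k+1)}/30\rfloor$. By Chebyshev's estimates, the number of primes in $[x,2x]$ tends to infinity with $x$. So we can choose distinct odd primes $q_1,\ldots,q_k$ in $[15N,30N]$. They determine $Q$, $H_0$ and $F_0$.

For $\epsilon\in\{0,4\}$ consider the positive integer
\[
E_\epsilon=F_0+Q-\epsilon Q_1/2.
\]
By the formula for $F_0$ in the proof of Lemma~\ref{base}, we have $E_\epsilon\le k(30N)^{k+1}\le N^{k+2}$ for large $N$. So $E_\epsilon$ has at most $k+2$ prime factors $\ge N$. Hence there is a prime $p\in[N,2N]$ which divides neither $E_0$ nor $E_4$.

For large $N$ we have $p\ge 2k$ and $q_i\ge 6p+3$. Moreover $d=E_\epsilon-pQ$ is prime to $p$. So Theorems~\ref{main} and \ref{allbetti} apply. Both semigroups have multiplicity less than $pQ\le(30N)^{k+1}\le m$. For $\epsilon=4$ the type is at least $\binom{p+k-3}{k-1}$, as one sees by counting only non-negative vectors in Theorem~\ref{main}(ii). For $\epsilon=0$ the numbers $\beta_1(H),\ldots,\beta_{e-2}(H)$ are at least $\binom{p-k-1}{k-1}$. Since $p\ge N$, both binomial coefficients are at least $c\,m^{(k-1)/(k+1)}$, where $c>0$ depends only on $k$. Finally $(k-1)/(k+1)=(e-4)/(e+4)$.
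\end{proof}

\subsection{The upper bound}
The following lemma is a weak form of Green's hyperplane restriction theorem \cite{G}, applied twice. We include a direct proof.

\begin{Lemma}\label{restriction}
Let $K$ be infinite and let $P$ be a polynomial ring over $K$ in $r\ge 2$ variables. Let $B=P/I$, where $I$ is primary to the ideal of the variables, and suppose that $\dim_KB\le m$. Then there are linearly independent linear forms $y,y'$ with
\[
\dim_KB/(y,y')B\le(2^{r-2}+r^2)\,m^{1-2/r}.
\]
\end{Lemma}

\begin{proof}
Let $G$ be the associated graded ring of the local ring $B$. It is a standard graded quotient of $P$, with $\dim_KG=\dim_KB$. The associated graded ring of $B/(y,y')B$ is a quotient of $G/(y,y')G$. So it suffices to prove the inequality for $G$.

Fix $s\ge 1$, and choose $s+r-1$ linear forms $y_i$, any $r$ of which are linearly independent. For each set $\sigma$ of $s$ indices put $y_\sigma=\prod_{i\in\sigma}y_i$. The $r-1$ forms with index outside $\sigma$ have a common non-trivial zero. At this point $y_\sigma$ is non-zero, while all the other products vanish. So the $\binom{s+r-1}{s}$ products $y_\sigma$ form a basis of $P_s$. Choose among them a basis $\mathcal B$ of $G_s$.

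The degree $s$ part of $G/(y_i,y_j)G$ is spanned by the $y_\sigma\in\mathcal B$ with $i,j\notin\sigma$. Each $\sigma$ avoids $\binom{r-1}{2}$ of the $\binom{s+r-1}{2}$ pairs $\{i,j\}$. By averaging, some pair $(y,y')$ satisfies
\begin{equation}\label{green}
\dim_K\big(G/(y,y')G\big)_s\le\frac{r^2}{s^2}\dim_KG_s.
\end{equation}
This is a Zariski open condition on $(y,y')$, and $G_s=0$ for large $s$. Hence some linearly independent pair satisfies \eqref{green} for all $s\ge 1$.

Put $N=\lceil m^{1/r}\rceil\le 2m^{1/r}$. The ring $G/(y,y')G$ is a quotient of a polynomial ring in $r-2$ variables, so its components of degree less than $N$ have total dimension at most $N^{r-2}$. By \eqref{green}, the other components have total dimension at most $r^2m/N^2$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Betti numbers do not change under field extensions, so we may assume that $K$ is infinite. Put $r=e-1$ and $P=K[x_2,\ldots,x_e]$. Since $x_1$ is a non-zerodivisor on $K[H]$, the $\beta_i(H)$ are the Betti numbers of $A=K[H]/(x_1)$ over $P$. The ring $A$ has a basis of monomials $X^h$ with $h\in\Ap(m,H)$.

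As $H$ is almost symmetric, $h-m\notin H$ holds if and only if either $\Fr(H)+m-h\in H$ or $h-m\in\PF'(H)$. So $\Ap(m,H)$ is the disjoint union of
\[
W=\{h\in H:\ \Fr(H)+m-h\in H\}\qquad\text{and}\qquad\{f+m:\ f\in\PF'(H)\};
\]
compare \cite[Section 2]{HW}. The monomials $X^{f+m}$ with $f\in\PF'(H)$ lie in the socle of $A$. They span an ideal $J\cong K^{t-1}$, where $t=t(H)$. The ring $B=A/J$ has the basis $X^h$, $h\in W$, and each of these monomials divides $X^{\Fr(H)+m}$. So the socle of $B$, which is spanned by monomials, has dimension one. Thus $B$ is Gorenstein.

Choose $y,y'$ for $B$ as in Lemma~\ref{restriction}, and put $\lambda=\dim_KB/(y,y')B$. By Gorenstein duality, $0:_B(y,y')$ also has dimension $\lambda$. The Koszul complex of $y,y'$ on $B$ has Euler characteristic zero, so its total homology has dimension $4\lambda$. Now extend $y,y'$ to a basis of the linear forms of $P$. Each further element at most doubles the dimension of the Koszul homology. Therefore
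\[
\sum_i\dim_K\Tor_i^P(B,K)\le 2^r\lambda.
\]
The ideal $J$ needs $t-1$ generators and is a quotient of the defining ideal of $B$. Hence $t-1\le 2^r\lambda$. The exact sequence $0\to K^{t-1}\to A\to B\to 0$ now yields
\[
\sum_i\beta_i(H)\le 2^r(t-1)+2^r\lambda\le 2^r(2^r+1)(2^{r-2}+r^2)\,m^{1-2/r},
\]
and $1-2/r=(e-3)/(e-1)$.
\end{proof}

\begin{Corollary}\label{growth}
Let $e\ge 8$, and consider the numerical semigroups with at most $e$ generators and multiplicity at most $m$. Let $t(e,m)$ be the largest type among the almost symmetric ones, and $\mu(e,m)$ the largest number of relations among the symmetric ones. There are constants $c,C>0$, depending only on $e$, such that for all large $m$
\[
c\,m^{1-\frac{8}{e+1}}\ \le\ t(e,m),\ \mu(e,m)\ \le\ C\,m^{1-\frac{2}{e-1}}.
\]
\end{Corollary}

\begin{proof}
For the lower bound apply Theorem A with $k=\lfloor e/4\rfloor$, and note that $2/(k+1)\le 8/(e+1)$. The upper bound follows from Theorem B, whose exponent increases with the embedding dimension. Semigroups with two generators have one relation and type one.
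\end{proof}

The proof of Theorem B uses the semigroup only to produce the Gorenstein ring $B$, so there may well be room to improve it. On the other hand, the exponent of Theorem A vanishes at $e=4$, in agreement with the bounds of \cite{B}, \cite{Mo}, \cite{E} and \cite{HW}.

\begin{Question}
Let $e\ge 4$. Are the Betti numbers of almost symmetric numerical semigroups of embedding dimension $e$ and multiplicity $m$ always $O(m^{(e-4)/(e+4)})$?
\end{Question}

\begin{thebibliography}{BCD}

\bibitem[BDS]{BDS} V. Barucci, M. D'Anna, F. Strazzanti, \textit{A family of quotients of the Rees algebra}, Comm. Algebra \textbf{43} (2015), 130--142.

\bibitem[BF]{BF} V. Barucci, R. Fr\"oberg, \textit{One-dimensional almost Gorenstein rings}, J. Algebra \textbf{188} (1997), 418--442.

\bibitem[BCD]{BCD} O. P. Bhardwaj, C. Cisto, P. Deshpande, \textit{Structure of gaps and generalized Wilf's conjecture}, preprint (2026), arXiv:2611.20086.

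\bibitem[B]{B} H. Bresinsky, \textit{Symmetric semigroups of integers generated by 4 elements}, Manuscripta Math. \textbf{17} (1975), 205--219.

\bibitem[BH]{BH} W. Bruns, J. Herzog, \textit{Semigroup rings and simplicial complexes}, J. Pure Appl. Algebra \textbf{122} (1997), 185--208.

\bibitem[Ch]{Ch} K. Chomicz, \textit{The type and cardinality of minimal presentations of numerical semigroups with embedding dimension four}, preprint (2026), arXiv:2609.04000.

\bibitem[ERV]{ERV} J. Elias, L. Robbiano, G. Valla, \textit{Number of generators of ideals}, Nagoya Math. J. \textbf{123} (1991), 39--76.

\bibitem[E]{E} K. Eto, \textit{Almost Gorenstein monomial curves in affine four space}, J. Algebra \textbf{488} (2017), 362--387.

\bibitem[G]{G} M. Green, \textit{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, in: Algebraic curves and projective geometry, Lecture Notes in Math. \textbf{1389}, Springer, 1989, 76--86.

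\bibitem[HW]{HW} J. Herzog, K. Watanabe, \textit{Almost symmetric numerical semigroups}, Semigroup Forum \textbf{98} (2019), 589--630.

\bibitem[Ku]{Ku} E. Kunz, \textit{The value-semigroup of a one-dimensional Gorenstein ring}, Proc. Amer. Math. Soc. \textbf{25} (1970), 748--751.

\bibitem[Mo]{Mo} A. Moscariello, \textit{On the type of an almost Gorenstein monomial curve}, J. Algebra \textbf{456} (2016), 266--277.

\bibitem[Mo2]{Mo2} A. Moscariello, \textit{On the boundedness of the type of an almost Gorenstein monomial curve in $\mathbb A^5$}, arXiv:2208.14100.

\bibitem[MS]{MS} A. Moscariello, A. Sammartano, \textit{Open problems on relations of numerical semigroups}, arXiv:2406.00790.

\bibitem[RG]{RG} J. C. Rosales, P. A. Garc\'ia-S\'anchez, \textit{Every numerical semigroup is one half of a symmetric numerical semigroup}, Proc. Amer. Math. Soc. \textbf{136} (2008), 475--477.

\bibitem[Sw]{Sw} I. Swanson, \textit{Every numerical semigroup is one over $d$ of infinitely many symmetric numerical semigroups}, in: Commutative algebra and its applications, de Gruyter, 2009, 383--386.

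\bibitem[V]{V} G. Valla, \textit{On the Betti numbers of perfect ideals}, Compositio Math. \textbf{91} (1994), 305--319.

\end{thebibliography}

\end{document}
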